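\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ts}{\mathsf T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\mathbf{div}^{\pi}}
\newcommand{\KL}{\mathrm D_{\mathrm{KL}}}
\newcommand{\I}{\mathrm I_{a,z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\fR}{\mathfrak R}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the generalized $z$ Bochner's formula\\ for degenerate stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

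\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the generalized $z$ Bochner's formula of Feng and Li, with the same assumption and the same curvature tensor. It consists of one commutator, one product rule and the completion of a square. A further pointwise identity yields the decay of the auxiliary Fisher information and exponential convergence in $L^1$ distance. An example on the Heisenberg group satisfies the curvature condition on the whole space. It shows that the initial Fisher information in the $L^1$ estimate cannot be replaced by the initial relative entropy, as was originally stated.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_t\in\R^{n+m}$ solve the Stratonovich equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt2\,a(X_t)\circ dB_t,
\end{equation}
driven by a Brownian motion $B_t$ in $\R^n$. When $m>0$, the noise acts in fewer directions than the process has. Such equations describe diffusions on Lie groups and sub-Riemannian manifolds, and one would like to read their rate of convergence to equilibrium from $a$ and $b$.

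For non-degenerate $a$, the Gamma calculus of Bakry and \'Emery \cite{BE} does this through Bochner's formula. Baudoin and Garofalo \cite{BG} treated degenerate $a$ by adding a gradient in auxiliary directions $z$, subject to a commutation hypothesis between the two gradients. Feng and Li \cite{FL1} replaced that hypothesis by a divergence term in the Gamma two operator. Their main theorem, the generalized $z$ Bochner's formula, writes the resulting operator as a sum of squares plus an explicit quadratic form in the gradient. Its proof is a long expansion in coordinates.

This paper proves the same theorem without that expansion. We regard the columns of $a$ and $z$ as vector fields and commute the generator with one arbitrary vector field. The commutator has order two, so third derivatives never appear. Its second-order part is a Lie bracket, and its first-order part is found by applying it to the coordinate functions. This handles the $a$ and $z$ directions, and the drift, in one step. The divergence term then needs only the product rule.

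The only earlier proof that we know is the one in \cite{FL1}. The paper \cite{FL2} restates the theorem and refers to \cite{FL1} for the computation, and \cite{FL3} gives a non-reversible variant in similar index notation. Writing Gamma two through a commutator, as in \eqref{comm} below, is a known device; see Monmarch\'e \cite[Section 2.2]{M}. Baudoin and Yang \cite{BY} derive horizontal and vertical Bochner formulas on foliations from an adapted connection; these do not contain the divergence term. Following the weighted Fisher information pointwise along the flow goes back to \cite{BE} and, under the commutation hypothesis, to \cite{BG,BB}.

Section \ref{sec:main} states the results, and Section \ref{sec:ex} contains the Heisenberg example. The Lyapunov analysis is in Section \ref{sec:lyap}. The main theorem is proved in Section \ref{sec:proof}, which depends only on the definitions in Section \ref{sec:main}. Section \ref{sec:further} discusses its assumption, and the appendix matches our notation with that of \cite{FL1}.

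\section{Main results}\label{sec:main}

\subsection{Setting}

Put $d=n+m$. Let $a:\R^d\to\R^{d\times n}$, $z:\R^d\to\R^{d\times m}$, $b:\R^d\to\R^d$ and $\pi:\R^d\to(0,\infty)$ be smooth. The columns of $a$ are $A_1,\dots,A_n$, and those of $z$ are $Z_1,\dots,Z_m$. A vector field $Y$ acts on functions by $Yf=\la Y,\nabla f\ra$. We write $\nabla_SY$ for the componentwise derivative of $Y$ along $S$, so that $[S,Y]=\nabla_SY-\nabla_YS$. We also set
\[
S\otimes Y=SY^{\ts},\qquad \dv Y=\frac1\pi\nabla\cdot(\pi Y).
\]
Matrices carry the entrywise inner product $\la\cdot,\cdot\ra$ and its norm $|\cdot|$.

With $a\otimes\nabla a:=\sum_i(\nabla\cdot A_i)A_i$, the generator of \eqref{sde} is
\[
Lf=\nabla\cdot(aa^{\ts}\nabla f)-\la a\otimes\nabla a,\nabla f\ra+\la b,\nabla f\ra=\sum_{i=1}^nA_i(A_if)+bf .
\]
The It\^o drift $\tilde b=b+\sum_i\nabla_{A_i}A_i$ has components $\tilde b_j=Lx_j$.

For a smooth function $f$, let $H=\nabla^2f$ and $H(S,Y)=\la H,S\otimes Y\ra$. The product rule reads
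\begin{equation}\label{rule}
S(Yf)=H(S,Y)+(\nabla_SY)f .
\end{equation}

\subsection{Main result}

The definitions and the assumption below are those of \cite{FL1}, written with vector fields.

\begin{defn}[Generalized Gamma $z$ calculus]
Let $\Gamma_1(f,g)=\sum_iA_if\,A_ig$ and $\Gamma_1^z(f,g)=\sum_kZ_kf\,Z_kg$. Define
\begin{align*}
\Gamma_2(f,f)&=\tfrac12L\Gamma_1(f,f)-\Gamma_1(Lf,f),\\
\Gamma_2^{z,\pi}(f,f)&=\tfrac12L\Gamma_1^z(f,f)-\Gamma_1^z(Lf,f)+\dv W,
\end{align*}
where
\[
W=zz^{\ts}\big(\la\nabla f,\pa_j(aa^{\ts})\nabla f\ra\big)_{j=1}^d-aa^{\ts}\big(\la\nabla f,\pa_j(zz^{\ts})\nabla f\ra\big)_{j=1}^d .
\]
We abbreviate $\cB(f)=\Gamma_2(f,f)+\Gamma_2^{z,\pi}(f,f)$.
\end{defn}

Since $aa^{\ts}=\sum_iA_i\otimes A_i$ and $zz^{\ts}=\sum_kZ_k\otimes Z_k$, we have
\begin{equation}\label{W}
W=2\sum_{i,k}\Big(A_if\,(\nabla_{Z_k}A_i)f\;Z_k-Z_kf\,(\nabla_{A_i}Z_k)f\;A_i\Big).
\end{equation}

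\begin{nota}\label{nota}
For a $d\times d$ matrix $\Lambda$, let $Q\Lambda=a^{\ts}\Lambda a$ and $P\Lambda=a^{\ts}\Lambda z$. The adjoints of these linear maps are $Q^{\ts}$ and $P^{\ts}$. For vector fields $S$ and $Y$, define a vector field, a matrix and a scalar by
\begin{align*}
\mathsf K(Y)&=\big(L(Y_j)-Y(\tilde b_j)\big)_{j=1}^d,\\
\mathsf G(S,Y)&=Sf\;Y\otimes\nabla_YS+(\nabla_YS)f\;Y\otimes S,\\
\mathsf R(S,Y)&=(\dv Y)\,Sf\,(\nabla_YS)f+Sf\,(\nabla_Y\nabla_YS)f+\big((\nabla_YS)f\big)^2 .
\end{align*}
Then set
\begin{align*}
D_{ik}&=(\nabla_{A_i}A_k)f,& E_{ik}&=(\nabla_{A_i}Z_k)f,\\
C&=\sum_{i,k}A_kf\;A_i\otimes[A_i,A_k],& F&=\sum_{i,k}Z_kf\;A_i\otimes[A_i,Z_k],\\
\fR_{ab}&=\sum_kA_kf\;\mathsf K(A_k)f,& \fR_{zb}&=\sum_kZ_kf\;\mathsf K(Z_k)f,\\
G&=\sum_{i,k}\big(\mathsf G(A_i,Z_k)-\mathsf G(Z_k,A_i)\big),& \fR_\pi&=2\sum_{i,k}\big(\mathsf R(A_i,Z_k)-\mathsf R(Z_k,A_i)\big).
\end{align*}
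The matrices $C,D,E,F,G$ are linear in $\nabla f$, and $\fR_{ab},\fR_{zb},\fR_\pi$ are quadratic in $\nabla f$.
\end{nota}

\begin{assumption}\label{as1}
There are $\Lambda_1,\Lambda_2\in\R^{d\times d}$ with
\[
\la Q^{\ts}Q\Lambda_1+P^{\ts}P\Lambda_2,\,H\ra=\la C+F+G+Q^{\ts}D+P^{\ts}E,\,H\ra .
\]
\end{assumption}

\begin{theorem}[Generalized $z$ Bochner's formula; {\cite[Theorem 1]{FL1}}]\label{thm1}
Let $f$ be smooth. At every point where Assumption \ref{as1} holds,
\[
\Gamma_2(f,f)+\Gamma_2^{z,\pi}(f,f)=\|\mathfrak{Hess}_{a,z}f\|^2+\fR(\nabla f,\nabla f),
\]
where
\begin{align*}
\|\mathfrak{Hess}_{a,z}f\|^2&=|Q(H+\Lambda_1)|^2+|P(H+\Lambda_2)|^2,\\
\fR(\nabla f,\nabla f)&=-|Q\Lambda_1|^2-|P\Lambda_2|^2+|D|^2+|E|^2+\fR_{ab}+\fR_{zb}+\fR_\pi .
\end{align*}
\end{theorem}

The proof is in Section \ref{sec:proof}. It uses no bracket condition and no relation between $b$ and $\pi$. When $\Lambda_1$ and $\Lambda_2$ depend only on $x$ and $\nabla f(x)$, linearly in the latter, $\fR$ is a quadratic form, and we identify it with a symmetric matrix $\fR(x)$.

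We turn to convergence. Suppose, as in \cite{FL1}, that $\pi$ is a probability density and that $b=a\otimes\nabla a+aa^{\ts}\nabla\log\pi$. Then $Lf=\dv(aa^{\ts}\nabla f)$. If $\rho_t$ is the density of $X_t$, the Fokker--Planck equation says that $h=\rho_t/\pi$ solves $\pa_th=Lh$. Define
\[
\KL(\rho\|\pi)=\int\rho\log\frac\rho\pi\,dx,\qquad
\I(\rho)=\int(\Gamma_1+\Gamma_1^z)\Big(\log\frac\rho\pi,\log\frac\rho\pi\Big)\rho\,dx .
\]
The Lyapunov argument of \cite{FL1} takes the following properties of the solution for granted. We assume them too.

\begin{assumption}\label{as2}
The density $\rho_t$ is smooth and positive, $\I(\rho_0)<\infty$, and $\KL(\rho_t\|\pi)\to0$ as $t\to\infty$. When the identities \eqref{ent} and \eqref{fis} are integrated against $\pi\,dx$, the time derivative may be taken outside the integral, and the divergence terms leave no boundary contribution.
\end{assumption}

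\begin{theorem}[Exponential convergence in $L^1$ distance]\label{thm2}
Suppose that Assumption \ref{as1} holds for all $f$, that Assumption \ref{as2} holds, and that $\fR\succeq\kappa(aa^{\ts}+zz^{\ts})$ with $\kappa>0$. Then, for $t\ge0$,
\[
\I(\rho_t)\le e^{-2\kappa t}\,\I(\rho_0),\qquad \KL(\rho_t\|\pi)\le\frac{e^{-2\kappa t}}{2\kappa}\,\I(\rho_0),
\]
and
\begin{equation}\label{L1}
\int|\rho_t-\pi|\,dx\le\sqrt{\I(\rho_0)/\kappa}\;e^{-\kappa t}.
\end{equation}
\end{theorem}

At $t=0$, the second inequality is the $z$-log-Sobolev inequality.

\begin{rem}
Theorem 2 of \cite{FL1} states, in place of \eqref{L1}, the bound
\begin{equation}\label{false}
\int|\rho_t-\pi|\,dx\le\sqrt{2\KL(\rho_0\|\pi)}\;e^{-\kappa t}.
\end{equation}
The argument given there proves \eqref{L1}, which is also the form stated in \cite{FL2,FL3}. We do not prove \eqref{false}: Proposition \ref{prop:ex} shows that it is false in general.
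\end{rem}

\section{Example: the Heisenberg group}\label{sec:ex}

This section is not needed for the proofs of Theorems \ref{thm1} and \ref{thm2}. On $\R^3$, take
\[
A_1=\pa_1-\tfrac12x_2\pa_3,\qquad A_2=\pa_2+\tfrac12x_1\pa_3,\qquad Z_1=\sqrt w\,\pa_3,\qquad \pi\propto e^{-V}.
\]
Then $[A_1,A_2]=\pa_3$, $a\otimes\nabla a=0$ and $L=\sum_i\big(A_i^2-(A_iV)A_i\big)$. With $\eps=10^{-2}$ and $r=(x_1^2+x_2^2)/4$, choose
\begin{gather*}
V=r+\tfrac12r^2+U(x_3),\qquad U=2\log\cosh(\eps x_3),\\
w=r+v,\qquad v=\frac{\cosh(\eps x_3)}{4\eps^2}\,\chi,\qquad \chi=1+\frac{\eps^2}8e^{-r}.
\end{gather*}
The growing weight $w$ supplies curvature where $U$ is almost linear. This use of a weight is familiar from one-dimensional intertwining \cite{BJ}.

\begin{prop}\label{prop:ex}
Let $\kappa=\eps^3$.
\begin{itemize}
\item[(i)] Assumption \ref{as1} holds for all $f$, with $\fR\succeq\kappa(aa^{\ts}+zz^{\ts})$ on all of $\R^3$.
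\item[(ii)] The process does not explode, and \eqref{false} fails for some $t$ and some smooth positive $\rho_0$ with $\I(\rho_0)<\infty$.
\end{itemize}
\end{prop}

We first bound $\cB$ from below. Write $Ag=(A_1g,A_2g)$, $p=Af$ and $s=\pa_3f$.

\begin{lem}\label{lem:heis}
Let $\xi=w\,A\pa_3V+(A_2V,-A_1V)$. Then
\[
\cB(f)\ge\sum_{i,j}p_ip_j\,A_iA_jV-\frac{|p|^2}w+s\la p,\xi\ra+\frac12(1-Lw)s^2 .
\]
\end{lem}

\begin{proof}
We apply \eqref{comm} with the commutators
\begin{align*}
[L,A_1]&=-2A_2\pa_3+(A_2V)\pa_3+\textstyle\sum_i(A_1A_iV)A_i,\\
[L,A_2]&=2A_1\pa_3-(A_1V)\pa_3+\textstyle\sum_i(A_2A_iV)A_i,\\
[L,\pa_3]&=\textstyle\sum_i(A_i\pa_3V)A_i .
\end{align*}
Here $W=-s^2aa^{\ts}\nabla w$, so $\dv W=-s^2Lw-2s\Gamma_1(w,s)$. Therefore
\begin{align*}
\Gamma_2(f,f)&=\sum_{i,j}\big((A_iA_jf)^2+p_ip_jA_iA_jV\big)+2(p_2A_1s-p_1A_2s)+s(p_1A_2V-p_2A_1V),\\
\Gamma_2^{z,\pi}(f,f)&=w|As|^2+ws\la p,A\pa_3V\ra-\tfrac12s^2Lw .
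\end{align*}
Add these, and use $(A_1A_2f)^2+(A_2A_1f)^2\ge s^2/2$ and $w|As|^2-2|p||As|\ge-|p|^2/w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
(i) By Proposition \ref{prop:opt}, it suffices to show that $\cB(f)\ge\kappa(|p|^2+ws^2)$. Put $\nu=1+r$. The vectors $Ar=(x_1,x_2)/2$ and $Ax_3=(-x_2,x_1)/2$ are orthogonal, and each has squared length $r$. Hence
\[
L\phi(r,x_3)=r(\phi_{rr}+\phi_{33})+(1-r\nu)\phi_r-rU'\phi_3 .
\]
Moreover $\xi=U'Ar-\theta\,Ax_3$ with $\theta=\nu-wU''$, and
\[
\sum_{i,j}p_ip_jA_iA_jV=\frac\nu2|p|^2+\la p,Ar\ra^2+U''\la p,Ax_3\ra^2\ge\frac\nu2|p|^2 .
\]
We have $|U'|\le2\eps$, $0\le U''\le1$ and $vU''\le1$, so $0\le\theta\le\nu$. Since $1/w\le4\eps^2$, we also have $\nu-2/w-2\kappa\ge\nu-10\eps^2\ge\nu/2$. By Lemma \ref{lem:heis}, it is enough to prove
\[
1-Lw-2\kappa w\ge\frac{|\xi|^2}{\nu-10\eps^2}.
\]
The right side is at most
\[
\frac{r(\nu\theta+4\eps^2)}{\nu-10\eps^2}\le r(\theta+28\eps^2)\le r(\nu-vU''+28\eps^2).
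\]
As $1-Lw=r\nu-Lv$, it remains to check that
\begin{equation}\label{need}
rvU''-Lv\ge28\eps^2r+2\kappa(r+v).
\end{equation}
The function $c=\cosh(\eps x_3)$ satisfies $U''c+U'c'-c''=\eps^2c$. Also $1\le\chi\le2$ and
\[
L\chi=\frac{\eps^2}8e^{-r}(r^2+2r-1)\le\frac{\eps^2}8(3r-1).
\]
Using $\eps^2v\ge1/4$, we obtain
\[
rvU''-Lv=v\Big(\eps^2r-\frac{L\chi}\chi\Big)\ge\eps^2v\Big(\frac58r+\frac1{16}\Big)\ge\frac5{32}r+\frac{\eps^2}{16}v .
\]
For $\eps=10^{-2}$, this implies \eqref{need}.

(ii) The proper function $\phi=r+\sqrt{1+x_3^2}$ satisfies $L\phi\le2\phi$, so there is no explosion. For $\ell>0$, let $\rho_0(x)=\pi(x_1,x_2,x_3-\ell)$. Then $\log(\rho_0/\pi)=U(x_3)-U(x_3-\ell)$, and so $\KL(\rho_0\|\pi)\le2\eps\ell$. Also $\I(\rho_0)<\infty$, because $w$ is integrable against $\rho_0$.

Since $Lr\le1$, we have
\[
m_t:=\int_0^t\mathbb E\,r(X_\tau)\,d\tau\le t\int r\pi\,dx+t^2 .
\]
Since $Lx_3=-rU'$ and $\Gamma_1(x_3,x_3)=r$, It\^o's formula for the third coordinate gives
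\[
\mathbb E|X^3_t-X^3_0|\le2\eps m_t+\sqrt{2m_t}.
\]
Take $t=\ell^{1/3}$ and let $\ell\to\infty$. This displacement is $O(\ell^{2/3})$, and the law of $X_0^3-\ell$ does not depend on $\ell$. Thus the mass of $\{x_3>\ell/2\}$ tends to $1$ under $\rho_t$ and to $0$ under $\pi$. The left side of \eqref{false} tends to $2$. Its right side is at most $2\sqrt{\eps\ell}\,e^{-\kappa\ell^{1/3}}$, which tends to $0$.
\end{proof}

\section{Lyapunov analysis}\label{sec:lyap}

Theorem \ref{thm2} follows from Theorem \ref{thm1} and two pointwise identities.

\begin{lem}
Let $h>0$ solve $\pa_th=Lh$. Put $f=\log h$, $\Gamma=\Gamma_1+\Gamma_1^z$ and $\gamma=\Gamma(f,f)$. Then
\begin{align}
(\pa_t-L)(hf)&=-h\,\Gamma_1(f,f),\label{ent}\\
(\pa_t-L)(h\gamma)&=-2h\,\cB(f)+2\,\dv(hW).\label{fis}
\end{align}
\end{lem}

\begin{proof}
The chain rule gives \eqref{ent}, and also $\pa_tf=Lf+\Gamma_1(f,f)$. Since $L(h\gamma)=\gamma Lh+hL\gamma+2h\Gamma_1(f,\gamma)$, we get
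\[
(\pa_t-L)(h\gamma)=h\big[2\Gamma(f,Lf)-L\gamma\big]+2h\big[\Gamma(f,\Gamma_1(f,f))-\Gamma_1(f,\gamma)\big].
\]
By definition, the first bracket is $-2\cB(f)+2\,\dv W$. In the second bracket, the terms without $z$ cancel. By \eqref{W}, what is left equals
\[
2\sum_{i,k}A_if\,Z_kf\,[Z_k,A_i]f=Wf .
\]
Finally, $h\,\dv W+h\,Wf=\dv(hW)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Theorem \ref{thm1} gives $\cB(f)\ge\kappa\gamma$. Recall that $L=\dv(aa^{\ts}\nabla)$ is a divergence. Integrating \eqref{fis} and \eqref{ent} against $\pi\,dx$, we find
\[
\frac d{dt}\I(\rho_t)\le-2\kappa\,\I(\rho_t),\qquad -\frac d{dt}\KL(\rho_t\|\pi)\le\I(\rho_t).
\]
The first inequality gives the decay of $\I$. Integrating the second over $[t,\infty)$ gives the bound on $\KL$. Pinsker's inequality $\|\rho_t-\pi\|_{L^1}^2\le2\KL(\rho_t\|\pi)$ then gives \eqref{L1}.
\end{proof}

\section{Generalized Gamma $z$ calculus}\label{sec:proof}

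We now prove Theorem \ref{thm1}. Both lemmas concern arbitrary smooth vector fields.

\begin{lem}\label{lem:one}
For every vector field $Y$,
\[
\tfrac12L\big((Yf)^2\big)-Yf\,Y(Lf)=\sum_i\big(A_i(Yf)\big)^2+2\,Yf\sum_iH(A_i,[A_i,Y])+Yf\;\mathsf K(Y)f .
\]
\end{lem}

\begin{proof}
Since $\frac12L(\phi^2)=\phi L\phi+\sum_i(A_i\phi)^2$ for every function $\phi$,
\begin{equation}\label{comm}
\tfrac12L\big((Yf)^2\big)-Yf\,Y(Lf)=\sum_i\big(A_i(Yf)\big)^2+Yf\,[L,Y]f .
\end{equation}
As operators, $[L,Y]=\sum_i\big(A_i[A_i,Y]+[A_i,Y]A_i\big)+[b,Y]$. By \eqref{rule}, there is therefore a vector field $K$, independent of $f$, such that
\[
[L,Y]f=2\sum_iH(A_i,[A_i,Y])+Kf .
\]
For $f=x_j$ the Hessian vanishes, so $K_j=L(Y_j)-Y(Lx_j)$. Thus $K=\mathsf K(Y)$.
\end{proof}

\begin{lem}\label{lem:two}
For all vector fields $S$ and $Y$,
\[
\dv\big(Sf\,(\nabla_YS)f\;Y\big)=\la\mathsf G(S,Y),H\ra+\mathsf R(S,Y).
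\]
\end{lem}

\begin{proof}
Let $\phi=Sf$ and $\psi=(\nabla_YS)f$. The left side equals $\phi\psi\,\dv Y+\psi\,Y\phi+\phi\,Y\psi$. By \eqref{rule},
\[
Y\phi=H(Y,S)+\psi,\qquad Y\psi=H(Y,\nabla_YS)+(\nabla_Y\nabla_YS)f .
\]
The two terms containing $H$ form $\la\mathsf G(S,Y),H\ra$, and the other three form $\mathsf R(S,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{rule}, $A_i(A_kf)=(QH+D)_{ik}$ and $A_i(Z_kf)=(PH+E)_{ik}$. Sum Lemma \ref{lem:one} over $Y=A_1,\dots,A_n,Z_1,\dots,Z_m$, and apply Lemma \ref{lem:two} to each term of \eqref{W}. This gives
\begin{equation}\label{raw}
\cB(f)=|QH+D|^2+|PH+E|^2+2\la C+F+G,H\ra+\fR_{ab}+\fR_{zb}+\fR_\pi .
\end{equation}
The part of \eqref{raw} that is linear in $H$ is $2\la C+F+G+Q^{\ts}D+P^{\ts}E,H\ra$. By Assumption \ref{as1}, it equals $2\la Q\Lambda_1,QH\ra+2\la P\Lambda_2,PH\ra$. Together with $|QH|^2+|PH|^2$, this makes
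\[
|Q(H+\Lambda_1)|^2+|P(H+\Lambda_2)|^2-|Q\Lambda_1|^2-|P\Lambda_2|^2 .
\]
The remaining terms of \eqref{raw} are $|D|^2+|E|^2+\fR_{ab}+\fR_{zb}+\fR_\pi$, as required.
\end{proof}

\section{Further discussions on the assumption}\label{sec:further}

It is remarked in \cite{FL2} that Assumption \ref{as1} is exactly what is needed to complete the square. Identity \eqref{raw} holds without it, and shows that a suitable choice of $\Lambda_1,\Lambda_2$ loses nothing in the curvature bound. We used this in Section \ref{sec:ex}.

\begin{prop}\label{prop:opt}
For $\kappa\in\R$, the following are equivalent.
\begin{itemize}
\item[(i)] $\cB(f)\ge\kappa(\Gamma_1+\Gamma_1^z)(f,f)$ for all smooth $f$.
\item[(ii)] Assumption \ref{as1} holds for all smooth $f$, with $\Lambda_1,\Lambda_2$ linear in $\nabla f$ and $\fR\succeq\kappa(aa^{\ts}+zz^{\ts})$.
\end{itemize}
\end{prop}

\begin{proof}
Theorem \ref{thm1} shows that (ii) implies (i). Assume (i), and fix $x$ and $u=\nabla f(x)$. The Hessian $H$ at $x$ can still be any symmetric matrix. By \eqref{raw},
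\[
\cB(f)(x)=\la H,\mathcal MH\ra+2\la N_u,H\ra+\text{a term depending only on }u .
\]
Here $\mathcal M$ is the positive semidefinite operator on symmetric matrices with quadratic form $|QH|^2+|PH|^2$, and $N_u$ is the symmetric part of $C+F+G+Q^{\ts}D+P^{\ts}E$.

This expression is bounded below in $H$, so $N_u\perp\ker\mathcal M$. Using the pseudo-inverse, put $\Lambda=\mathcal M^\dagger N_u$. Then $\Lambda$ is linear in $u$ and $\mathcal M\Lambda=N_u$, which is Assumption \ref{as1} with $\Lambda_1=\Lambda_2=\Lambda$. For a function with Hessian $-\Lambda$ at $x$, the squares in Theorem \ref{thm1} vanish. Hence $\fR(u,u)=\cB(f)(x)\ge\kappa\la u,(aa^{\ts}+zz^{\ts})u\ra$.
\end{proof}

\appendix
\section{Appendix: the notation in coordinates}

We check that Notation \ref{nota} agrees with \cite[Section 2.2]{FL1}. There, matrices are listed as vectors, and the list of entries of $H$ is called $X$. Below we sum over repeated indices.

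Our $Q$ and $P$ have entries $a_{pi}a_{qk}$ and $a_{pi}z_{qk}$. Further,
\[
D_{ik}=a_{pi}\,\pa_pa_{qk}\,\pa_qf,\qquad E_{ik}=a_{pi}\,\pa_pz_{qk}\,\pa_qf .
\]
These are the definitions in \cite{FL1}.

The matrices $C,F,G$ enter Assumption \ref{as1} only through their pairing with the symmetric matrix $H$. We have
\begin{align*}
H(A_i,[A_i,Y])&=\big(a_{pi}a_{ji}\,\pa_jY_q-Y_ja_{qi}\,\pa_ja_{pi}\big)H_{pq},\\
\la\mathsf G(S,Y),H\ra&=\big(Y_qY_j\,\pa_jS_p\,S_l+Y_qY_j\,\pa_jS_l\,S_p\big)\pa_lf\,H_{pq}.
\end{align*}
Multiplied by $Yf$, the first line gives the two terms of $C$ in \cite{FL1} for $Y=A_k$, and those of $F$ for $Y=Z_k$. The second line gives the first two terms of $G$ for $(S,Y)=(A_i,Z_k)$, and the two subtracted terms for $(S,Y)=(Z_k,A_i)$. In the definition of $G$, the two free indices are not summed; compare \cite{FL2}.

Next,
\begin{align*}
\mathsf K(Y)_j={}&a_{pi}\,\pa_pa_{qi}\,\pa_qY_j+a_{pi}a_{qi}\,\pa_p\pa_qY_j-Y_p\,\pa_pa_{qi}\,\pa_qa_{ji}-Y_pa_{qi}\,\pa_p\pa_qa_{ji}\\
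&-\big(Y_p\,\pa_pb_j-b_p\,\pa_pY_j\big).
\end{align*}
Multiply by $\pa_jf\,Yf$. For $Y=A_k$, the first line gives the four sums of $\fR_a$ in \cite{FL1}, in order, and the second line gives the drift term of $\fR_{ab}$. For $Y=Z_k$, they give $\fR_z$ and the drift term of $\fR_{zb}$.

Finally,
\begin{align*}
\mathsf R(S,Y)=\big(&\pa_pY_p\,Y_q\,\pa_qS_j\,S_l+Y_p\,\pa_pY_q\,\pa_qS_j\,S_l+Y_pY_q\,\pa_p\pa_qS_j\,S_l\\
&+Y_pY_q\,\pa_qS_j\,\pa_pS_l+Y_p\,\pa_p\log\pi\;Y_q\,\pa_qS_j\,S_l\big)\,\pa_jf\,\pa_lf .
\end{align*}
Up to the factor $2$, these are the five positive terms of $\fR_\pi$ in \cite{FL1} for $(S,Y)=(A_i,Z_k)$, and its five negative terms for $(S,Y)=(Z_k,A_i)$, again in order.

\end{document}
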